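# Ultimate limits to nonclassical-light generation in a photonic band-gap nonlinear planar waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical parametric process is studied in a lossless waveguide that scatters the pump, signal, and idler fields. The corrugation may have any profile, and only its local strength is bounded. We determine exactly the lowest oscillation threshold and, at every pump power below it, the strongest squeezing over all profiles. Both are reached with one π phase shift in the pump grating and one in the grating of the down-converted fields. The same optimum gives the sharp lower bound on the Fano factor. For pump-field scattering of strength $\kappa$, length $L\ge4/\kappa$, and any phase mismatch $\delta$, the least gain coefficient giving a squeeze parameter $r\ge1$ equals $\max(\kappa r,|\delta|)\,e^{-\kappa L/2}$ within absolute constant factors.

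## I. Introduction

A corrugation of a nonlinear waveguide couples counter-propagating waves, and so changes the amplitudes and phases with which they enter a parametric process. Its use for nonclassical-light generation was analyzed by Peřina Jr., Sibilia, Tricca, and Bertolotti [1,2]. Their numerical study of uniform gratings [1] concluded that pump-field scattering can compensate for a nonlinear phase mismatch, but cannot improve on a phase-matched waveguide. It was later shown for the degenerate process that a uniform grating tuned to a transmission resonance does give an improvement [3,4].

Much stronger confinement occurs in the phase-shifted grating of Haus and Shank [5], in which a field can grow exponentially with the grating length. Distributed feedback has been applied to parametric oscillators [6], and the phase-shifted grating to photon-pair generation [7]. Closest to the present work, Davis and Flint [8] calculated the threshold and squeezing of Fabry–Perot and phase-shifted gratings that scatter the down-converted field.

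These studies treat prescribed geometries. Optimization over all one-dimensional structures has been carried out for the decay rates of passive resonators [9,10], and Ref. [10] converts that problem into minimum-time control, an idea we also use. Shape-independent upper bounds are known for second-harmonic generation [11]. To our knowledge, the best squeezing that a corrugation of given strength and length can provide has not been determined.

Here we solve this problem for the six-mode waveguide of Ref. [1], at arbitrary gain below threshold. The phase-shifted grating is not new. What is new is the proof that no other profile is better, the resulting exact limits, and the cost of phase mismatch.

The model is formulated and reduced to two real equations in Sec. II. The lowest threshold is found in Sec. III and the optimum squeezing in Sec. IV. Pump-field scattering and phase mismatch are treated in Sec. V, and photon-number statistics in Sec. VI. Conclusions are drawn in Sec. VII.

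## II. Quantum description of the interacting fields

The waveguide occupies $0\le z\le L$, and a prime denotes $d/dz$. A classical undepleted pump enters at $z=0$. Its normalized forward and backward amplitudes obey

$$A'=k_pB,\qquad B'=k_p^*A,\qquad A(0)=1,\quad B(L)=0. \tag{1}$$

We collect the signal and idler operators into $x=(\hat A_{s_F},\hat A_{i_F}^\dagger)^T$ and $y=(\hat A_{s_B},\hat A_{i_B}^\dagger)^T$. They satisfy

$$x'=G_Fx+\mathcal Ky,\qquad y'=-G_By+\mathcal K^\dagger x, \tag{2}$$

with $\mathcal K=\mathrm{diag}(k_s,k_i^*)$ and

$$G_F=g\begin{pmatrix}0&\nu_FA\\ \nu_F^*A^*&0\end{pmatrix},\qquad G_B=g\begin{pmatrix}0&\nu_BB\\ \nu_B^*B^*&0\end{pmatrix}. \tag{3}$$

The gain coefficient $g>0$ is proportional to the incident pump amplitude. Equations (5) and (10) of Ref. [1], in the parametric approximation and with $K_F=K_B$, correspond to

$$k_a=iK_ae^{-i\delta_az},\quad \nu_F=e^{i\delta_Fz},\quad \nu_B=e^{-i\delta_Bz},\quad g=2K_F|A_{p_F}(0)|.$$

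We call a structure *admissible* if its couplings are measurable complex functions of $z$ with

$$|k_p|\le\kappa_p,\qquad |k_s|,|k_i|\le\kappa_s,\qquad |\nu_F|,|\nu_B|\le1. \tag{4}$$

This covers any detuning, chirp, apodization, spacer, phase mismatch, or poling pattern.

Below threshold, Eqs. (2) define a $4\times4$ matrix $S$ that maps the inputs $(x(0),y(L))$ to the outputs $(x(L),y(0))$. It is determined by c-number solutions, which we use from now on. The quantity $x^\dagger\sigma_zx-y^\dagger\sigma_zy$ is conserved, so $S^{-1}=JS^\dagger J$ with $J=\mathrm{diag}(1,-1,1,-1)$.

Every normalized quadrature of the four output modes has the form $e^\dagger(x(L),y(0))+\mathrm{h.c.}$, with a unit vector $e$. For vacuum or coherent inputs its variance is $\|S^\dagger e\|^2$. The least variance available to homodyne detection, in vacuum units, is therefore

$$\lambda_{\min}=\|S^{-1}\|^{-2}=\|S\|^{-2}. \tag{5}$$

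The compound-mode principal squeeze variances of Ref. [1] satisfy $\lambda_{jk}\ge2\lambda_{\min}$. The degenerate process is included by setting $k_i=k_s$, since $S$ is then unitarily equivalent to the symplectic matrix acting on the quadratures.

Two reductions make the optimization tractable. The first concerns the pump. For $0\le z_p\le L/2$ define

$$\theta(z)=\kappa_p\left(L-z_p-|z-z_p|\right),\qquad \theta_0=\theta(0),$$

$$\bar f=g\,\frac{\cosh\theta}{\cosh\theta_0},\qquad \bar h=g\,\frac{\sinh\theta}{\cosh\theta_0}. \tag{6}$$

For every admissible pump grating there is a $z_p$ such that

$$g|A(z)|\le\bar f(z),\qquad g|B(z)|\le\bar h(z)\qquad\text{for all }z. \tag{7}$$

To see this, note that $|A|^2-|B|^2$ is a positive constant. Hence $|A|=\cosh\chi/\cosh\chi(0)$ and $|B|=\sinh\chi/\cosh\chi(0)$, with $\chi\ge0$ and $\chi(L)=0$. Equation (1) gives $|\chi'|\le\kappa_p$. Thus $\chi(0)\le\kappa_pL$, and we can choose $z_p$ so that $\theta_0=\chi(0)$. Then

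$$\chi(z)\le\min\{\theta_0+\kappa_pz,\ \kappa_p(L-z)\}=\theta(z),$$

which proves Eqs. (7). The grating $k_p=\kappa_p\,\mathrm{sgn}(z_p-z)$ gives equality in both.

The second reduction concerns the down-converted fields. The norms $X=\|x\|$ and $Y=\|y\|$ of a nonzero solution never vanish together. Almost everywhere (a.e.) they obey

$$X'=fX+kY,\qquad Y'=-hY+kX, \tag{8}$$

where $f=x^\dagger G_Fx/X^2$, $h=y^\dagger G_By/Y^2$, and $k=\mathrm{Re}(x^\dagger\mathcal Ky)/(XY)$. On the set where $X$ or $Y$ vanishes, its derivative vanishes a.e., and we set the undefined coefficients to zero. By Eqs. (4) and (7),

$$|f|\le\bar f,\qquad |h|\le\bar h,\qquad |k|\le\kappa_s. \tag{9}$$

Similarly, a real solution of Eqs. (8) can always be made nonnegative by replacing $X,Y,k$ with $|X|,|Y|,k\,\mathrm{sgn}(XY)$.

We call *defect structure* $(z_p,z_s)$ the phase-matched waveguide with

$$k_p=\kappa_p\,\mathrm{sgn}(z_p-z),\qquad k_s=k_i=\kappa_s\,\mathrm{sgn}(z_s-z),\qquad \nu_F=\nu_B=1.$$

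Its solutions with $x,y\propto(1,1)^T$ obey Eqs. (8) with $f=\bar f$, $h=\bar h$, and $k=\kappa_s\,\mathrm{sgn}(z_s-z)$.

We will also need the constant

$$c=\max_{\theta_0\ge0}\frac{e^{\theta_0/2}}{\cosh\theta_0}=\frac{3^{3/4}}2<1.14,$$

where the maximum is reached at $\tanh\theta_0=1/2$.

## III. Threshold of parametric oscillation

A structure oscillates if it supports a nonzero field with no input and with time dependence $e^{st}$, $\mathrm{Re}\,s\ge0$. For $\kappa_s>0$ consider the equation

$$W'=2\kappa_s|W|+\bar m\,(1-W^2),\qquad W(0)=-1,\qquad \bar m=\frac{\bar f+\bar h}2=\frac{g\,e^{\theta}}{2\cosh\theta_0}. \tag{10}$$

The solution stays negative for $g=0$ and reaches 1 for large $g$. It cannot fall back below 1. By continuity, there is a least $g$ for which $W(L)=1$ for some $z_p$, and we denote it $g_{\rm th}$. For $\kappa_s=0$ we put $g_{\rm th}=\infty$.

**Theorem 1.** *No admissible structure oscillates for $g<g_{\rm th}$. For $\kappa_s>0$, a defect structure oscillates at $g=g_{\rm th}$.*

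*Proof.* The time dependence adds $-sx_j/v_j$ to $x_j'$ and $+sy_j/v_j$ to $y_j'$, where $v_j>0$ are the group velocities. For $\mathrm{Re}\,s\ge0$ this can only lower $f$ and $h$ in Eqs. (8). The ratio $w=(X-Y)/(X+Y)$ lies in $[-1,1]$ and satisfies

$$w'=-2kw+\tfrac12(f+h)(1-w^2)\le2\kappa_s|w|+\bar m(1-w^2). \tag{11}$$

Absence of input means $w(0)=-1$ and $w(L)=1$. The comparison theorem for scalar differential equations gives $w\le W$, so this is impossible for $g<g_{\rm th}$.

At $g=g_{\rm th}$ and the appropriate $z_p$, the function $W$ increases from $-1$ to 1 and has a single zero $z_s$. The defect structure $(z_p,z_s)$ gives equality in Eq. (11), so it has a stationary solution with no input. ∎

If the pump is not scattered, then $\bar m=g/2$, $z_s=L/2$, and Eq. (10) integrates to

$$\tanh\frac{\Gamma L}2=\frac{\Gamma}{\kappa_s+g_{\rm th}/2},\qquad \Gamma=\sqrt{\kappa_s^2+g_{\rm th}^2/4}. \tag{12}$$

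In general, with $\Lambda=\kappa_p+2\kappa_s$ and $\kappa_s>0$,

$$1.75\,\Lambda e^{-\Lambda L/2}\le g_{\rm th}\le[2+o(1)]\,\Lambda e^{-\Lambda L/2}. \tag{13}$$

The lower bound holds for every $L$, and $o(1)$ refers to $L\to\infty$.

For the lower bound, we integrate $W'\le2\kappa_s|W|+\bar m$ on each side of $z_s$. This gives

$$\int_0^{z_s}\bar m\,e^{2\kappa_sz}dz\ge1,\qquad \int_{z_s}^L\bar m\,e^{2\kappa_s(L-z)}dz\ge1.$$

We use $\theta\le\theta_0+\kappa_pz$ in the first integral and $\theta\le\kappa_p(L-z)$ in the second. Multiplying the two yields $1\le g^2c^2e^{\Lambda L}/(4\Lambda^2)$, and $2/c>1.75$.

For the upper bound, take $z_p=L/2$ and $g=(2+\epsilon)\Lambda e^{-\Lambda L/2}$, so that $\int\bar m\,dz\to0$. Let $\tilde W$ solve the differential equation in (10) with $\tilde W(L/2)=0$. It is odd about $L/2$. If it stayed below 1 on $[L/2,L]$, it would satisfy $\tilde W'\ge(2\kappa_s-\bar m)\tilde W+\bar m$ there. This would give $\tilde W(L)\ge1+\epsilon/2-o(1)$, a contradiction for large $L$. Hence $\tilde W(L)\ge1$ and $\tilde W(0)\le-1$, and comparison gives $W(L)\ge1$.

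## IV. Squeezed-light generation

Let $M$ be the $2\times2$ transfer matrix of Eqs. (8) from $0$ to $L$. The corresponding scattering matrix is

$$S_0=\frac1{M_{22}}\begin{pmatrix}\det M&M_{12}\\-M_{21}&1\end{pmatrix}.$$

For the defect structure $(z_p,z_s)$, its norm is

$$\sigma(z_p,z_s)=\frac{\sqrt{(\det M+1)^2+(M_{12}+M_{21})^2}+\sqrt{(\det M-1)^2+(M_{12}-M_{21})^2}}{2|M_{22}|}. \tag{14}$$

The following main result reduces the search over all profiles to the choice of two positions.

**Theorem 2.** *For $g<g_{\rm th}$, every admissible structure satisfies*

$$\lambda_{\min}\ge\sigma_*^{-2},\qquad \sigma_*=\max_{0\le z_p\le L/2,\ \ 0\le z_s\le L}\sigma(z_p,z_s). \tag{15}$$

*Equality holds for the defect structure that gives the maximum.*

*Proof.* Fix an admissible structure and the $z_p$ of Eqs. (7). Let $\Sigma$ be the supremum of $\|S_0\|$ over all functions $f,h,k$ that obey Eqs. (9). The reduction to Eqs. (8) preserves the norms of inputs and outputs, so $\|S\|\le\Sigma$. It suffices to show that $\Sigma=\sigma(z_p,z_s)$ for some $z_s$. Equality in Eq. (15) then follows because a defect structure has $\|S\|\ge\sigma(z_p,z_s)$.

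For $\kappa_s=0$ we have $\Sigma=\exp\int\bar f\,dz$, because $\bar h\le\bar f$, and the claim is immediate. Let $\kappa_s>0$.

*Step 1: a maximizer exists.* The set (9) is weak-* compact, and $M$ is weak-* continuous in the coefficients of the linear system. The proof of Theorem 1 shows that $M_{22}\neq0$ on this set. So $\Sigma$ is attained. We choose maximizing coefficients and a solution with $X,Y\ge0$ whose output norm is $\Sigma$ times its input norm.

*Step 2: neither $X$ nor $Y$ vanishes identically.* Otherwise $\Sigma\le\exp\int\bar f\,dz$, and the following trial does better. Take $f=\bar f$, $h=0$, $X(0)=1$, and $Y(0)=0$. Let $k=\kappa_s$ on a short initial interval, then $k=-\kappa_s$ until $Y$ returns to zero, and $k=0$ afterwards. The flux $N=X^2-Y^2$ obeys $N'=2\bar fN+2\bar fY^2$, so $X(L)>\exp\int\bar f\,dz$.

*Step 3: conditions for the maximum.* As in Pontryagin's principle [12], we introduce adjoint amplitudes

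$$U'=-fU+kV,\qquad V'=hV+kU,\qquad U(L)=X(L),\quad V(0)=Y(0). \tag{16}$$

For any solutions of Eqs. (8) and of these differential equations, $UX-VY$ is constant. Consequently the adjoint problem is uniquely solvable, and $(U(0),V(L))^T=S_0^T(U(L),V(0))^T$. Since $(X(0),Y(L))$ is a leading singular vector of $S_0$, we get $U(0)=\Sigma^2X(0)$ and $V(L)=\Sigma^2Y(L)$.

We vary the coefficients at fixed input and integrate $(U\,\delta X-V\,\delta Y)'$. The result is

$$\tfrac12\,\delta\!\left[X(L)^2+Y(0)^2\right]=\int_0^L\left(UX\,\delta f+VY\,\delta h+\Phi\,\delta k\right)dz,\qquad \Phi=UY-VX. \tag{17}$$

The set (9) is convex. Therefore

$$f=\bar f\,\mathrm{sgn}(UX),\qquad h=\bar h\,\mathrm{sgn}(VY),\qquad k=\kappa_s\,\mathrm{sgn}\,\Phi, \tag{18}$$

each a.e. on the set where the argument of the sign function is nonzero. Direct differentiation also gives

$$\Phi'=-(f+h)(UY+VX). \tag{19}$$

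*Step 4: $U,V\ge0$.* Put $C=UX-VY$. The reflection $z\to L-z$, $X\leftrightarrow Y$, $U\leftrightarrow V$, $f\leftrightarrow h$, $\bar f\leftrightarrow\bar h$, $k\to-k$ preserves the equations and reverses the sign of $C$. In the rest of the proof we use only $\bar f,\bar h\ge0$ and $\bar f+\bar h>0$, so we may assume $C\ge0$.

If $C=0$, then $(U,V)=t(z)(Y,X)$. The function $t$ is continuous and nowhere zero. It is positive at $z=0$, and hence everywhere.

If $C>0$, then $U(0)>0$ and $V(0)\ge0$. Consider the largest initial interval on which $U>0$. Wherever $V<0$ in this interval, $\Phi>0$, so $k=\kappa_s$ and $V'\ge hV$. By Gronwall's inequality, $V$ cannot become negative there. It follows that $UX=C+VY\ge C$, so $U$ cannot reach zero. The interval is thus the whole waveguide.

*Step 5: there is at most one switch.* On a set where one of $X,Y,U,V$ vanishes, its derivative vanishes a.e. Its partner in Eqs. (8) or (16) is nonzero, so $k=0$ there. Equation (18) then forces $\Phi=0$, which means $Y=V=0$ or $X=U=0$. The second case gives $C<0$ and is excluded.

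At almost every point we therefore have one of two cases:

- All four amplitudes are positive. Then $f=\bar f$, $h=\bar h$, and $\Phi'<0$ by Eq. (19).
- $Y=V=0$. Then $\Phi=\Phi'=0$.

So $\Phi$ is nonincreasing. Suppose that its zero set is an interval $I$ of positive length. Then $Y=0$ and $X>0$ on $I$. To the left of $I$ we have $k=\kappa_s$, which would make $Y$ positive at the left end of $I$. To the right we have $k=-\kappa_s$, which would make $Y$ negative. Hence $I=[0,L]$, contradicting Step 2.

Thus $\Phi$ has at most one zero. Almost everywhere $f=\bar f$, $h=\bar h$, and $k=\kappa_s\,\mathrm{sgn}(z_s-z)$ for some $z_s\in[0,L]$. This is a defect structure. ∎

The proof also shows that an optimum structure has $|k|=\kappa_s$ a.e. A Fabry–Perot cavity with an uncorrugated spacer is therefore strictly worse than the best defect structure of the same total length. Moreover, $\sigma\ge1/|M_{22}|$, so $\sigma_*\to\infty$ as $g$ approaches a finite $g_{\rm th}$.

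For $\kappa_s>0$, the optimally squeezed mode in general combines the outputs of both ends on a beam splitter, as in Ref. [8].

## V. Pump-field scattering and phase mismatch

We now take $\kappa_s=0$, the main case studied in Ref. [1], and write $\kappa=\kappa_p>0$. The forward fields undergo a two-mode squeezing transformation $T$, with $\lambda_{s_Fi_F}=2e^{-2r}$ and $r=\ln\|T\|$.

Theorem 2 gives the sharp bound $r\le gL_*$, where

$$L_*=\max_{0\le\theta_0\le\kappa L}\frac{2\sinh[(\kappa L+\theta_0)/2]-\sinh\theta_0}{\kappa\cosh\theta_0}. \tag{20}$$

Choosing $\theta_0=0$ for the lower bound and using $2\sinh u\le e^u$ for the upper one, we find

$$L<\frac2\kappa\sinh\frac{\kappa L}2\le L_*\le\frac c\kappa\,e^{\kappa L/2}. \tag{21}$$

A corrugation of any nonzero strength can thus outperform the bare phase-matched waveguide.

After multiplication by $\kappa e^{-\kappa L/2}$, the function maximized in Eq. (20) differs from $e^{\theta_0/2}/\cosh\theta_0$ by at most $2e^{-\kappa L/2}$. The upper bound in Eq. (21) is therefore asymptotically exact, and $\tanh\theta_0\to1/2$. For large $\kappa L$, the optimum phase shift lies a distance $\ln3/(4\kappa)$ before the center, and the structure reflects one quarter of the pump power. A centered, fully transmitting defect needs $c^2\approx1.30$ times more power.

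Uniform gratings are far from this limit. With detuning $\delta_p$ and $\Delta^2=\delta_p^2/4-|K_p|^2$, Eq. (1) gives

$$|A(z)|^2=|A(L)|^2\left\{1+|K_p|^2\,\frac{\sin^2[\Delta(L-z)]}{\Delta^2}\right\}.$$

If $\Delta$ is imaginary or $\Delta L\le\pi/2$, then $|A|\le1$. Otherwise $1/\Delta<2L/\pi$. For every detuning and mismatch it follows that

$$r\le gL\sqrt{1+(2\kappa L/\pi)^2}. \tag{22}$$

This enhancement is at most linear in $\kappa L$, whereas the optimum one is exponential.

Next we assume an uncompensated mismatch, $\nu_F=e^{i\delta z}$. Let $g_\delta(r)$ be the infimum of the values of $g$ for which some pump grating reaches a squeeze parameter of at least $r$. In particular, $g_0(r)=r/L_*$.

**Theorem 3.** *For $\kappa L\ge4$, $r\ge1$, and every real $\delta$,*

$$\frac14\le\frac{g_\delta(r)\,e^{\kappa L/2}}{\max(\kappa r,|\delta|)}\le8. \tag{23}$$

*Moreover, $g_\delta(r)/g_0(r)\to1$ as $\kappa r/|\delta|\to\infty$, uniformly in $L\ge4/\kappa$.*

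*Proof.* For $\delta=0$, Eq. (23) follows from Eq. (21). By complex conjugation we may assume $\delta>0$. Put

$$G=gA,\qquad E=|x_1|^2+|x_2|^2,\qquad Z=2x_1x_2^*e^{-i\delta z}.$$

Then $|Z|\le E$, and Eqs. (2) give

$$E'=2\,\mathrm{Re}(G^*Z),\qquad Z'=-i\delta Z+2GE. \tag{24}$$

The maximum of $\theta$ is $\theta_m=(\kappa L+\theta_0)/2\ge2$. Equations (1), (7), and (21) yield, for every grating,

$$\max|G|\le0.581\,ge^{\kappa L/2},\qquad \int_0^L|G'|\,dz\le1.14\,ge^{\kappa L/2},\qquad \kappa L_*\ge0.98\,e^{\kappa L/2}. \tag{25}$$

*Lower bound.* We always have $g_\delta(r)\ge r/L_*\ge0.87\,\kappa re^{-\kappa L/2}$. It remains to show that $g\le\delta e^{-\kappa L/2}/4$ cannot give $r\ge1$.

For such $g$ we have $2|G|\le0.3\,\delta$, so the quantity $Q=\delta E+2\,\mathrm{Im}(G^*Z)$ satisfies $Q\ge0.7\,\delta E$. Equations (24) give $Q'=2\,\mathrm{Im}(G'^*Z)$, and hence $(\ln Q)'\le2|G'|/(0.7\,\delta)$. The input $x(0)=(1,0)^T$ has $Q(0)=\delta$ and $E(L)=\cosh2r$. Therefore

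$$\cosh2r\le\frac{e^{0.57/0.7}}{0.7}<3.3<\cosh2.$$

*Upper bound.* We use the grating that is optimum for $\delta=0$, so that $G=\bar f>0$. Put $R=gL_*=\int G\,dz$ and $D=\delta/\kappa$, and assume $R\ge D$. Integration of Eq. (6) and the bounds (25) give

$$\kappa R/2\le\max G\le0.6\,\kappa R.$$

The set where $G\ge\delta/2$ is thus a nonempty interval, which we call the core. In the core,

$$(\mathrm{Re}\,Z)'\ge(2G-\delta)E\ge(2G-\delta)\,\mathrm{Re}\,Z.$$

Starting from $Z=E=1$, we see that the transfer matrix of the core has norm at least $\exp\int_{\rm core}(G-\delta/2)\,dz$. Since $|E'|\le2GE$, each of the two remaining tails can reduce the logarithm of the norm by at most its own integral of $G$.

Let $\theta_1$ be the least nonnegative number with $g\cosh\theta_1/\cosh\theta_0\ge\delta/2$. The integral of $G$ over each tail is at most $g\sinh\theta_1/(\kappa\cosh\theta_0)\le D/2$. The length of the core is at most $2(\theta_m-\theta_1)/\kappa$, and

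$$e^{\theta_m-\theta_1}\le\frac{2\cosh\theta_m}{\cosh\theta_1}\le\frac{4\max G}\delta\le\frac{2.4R}D.$$

Collecting these estimates gives

$$\ln\|T\|\ge R-D\left[2+\ln\frac{2.4R}D\right]. \tag{26}$$

Because $\ln u\le u/4.8+0.57$, the right-hand side is at least $R/2-2.57D$. The choice $R=2r+5.2D$ therefore suffices, and Eqs. (25) give the upper bound in Eq. (23). Finally, for any $\epsilon>0$, Eq. (26) shows that $R=(1+\epsilon)r$ suffices once $r/D$ is large enough. ∎

As an illustration we evaluate these formulas for parameters used in Ref. [1], $L=2$ mm and $\kappa=5$ mm$^{-1}$. The bare phase-matched waveguide needs $g=1$ mm$^{-1}$ to reach $r=2$, that is, $\lambda_{s_Fi_F}\approx0.04$.

- For $\delta=0$, Eq. (20) gives $L_*\approx33.7$ mm. The same squeezing then needs about 280 times less pump power. By Eq. (22), no uniform grating can gain more than a factor of 42.
- For $\delta=5$ mm$^{-1}$, the mismatch considered in Ref. [1], Eq. (26) shows that $R=6.8$ suffices. The pump power is then more than 24 times lower than in the bare *phase-matched* waveguide.

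## VI. Photon-number statistics

Let the down-converted inputs be coherent, and let the total photon number $\hat n$ of any set of output modes be measured. We write their annihilation operators as $\alpha_j+\hat b_j$, where $\hat b_j$ describe Gaussian fluctuations of zero mean. Odd moments vanish, so

$$\mathrm{Var}\,\hat n=\|\alpha\|^2\,\mathrm{Var}\,\hat q+\mathrm{Var}\,\hat n_0,\qquad \hat n_0=\sum_j\hat b_j^\dagger\hat b_j,$$

where $\hat q$ is the normalized quadrature along $\alpha$. Wick's theorem gives

$$\mathrm{Var}\,\hat n_0=\langle\hat n_0\rangle+\sum_{j,l}\left(|\langle\hat b_j^\dagger\hat b_l\rangle|^2+|\langle\hat b_j\hat b_l\rangle|^2\right)\ge\langle\hat n_0\rangle.$$

By Theorem 2, the Fano factor of every admissible structure with $g<g_{\rm th}$ obeys

$$F_n\ge\frac{\|\alpha\|^2\sigma_*^{-2}+\langle\hat n_0\rangle}{\|\alpha\|^2+\langle\hat n_0\rangle}\ge\sigma_*^{-2}. \tag{27}$$

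This bound is sharp within the model. Since $S$ is invertible, the inputs of the optimum structure can be chosen to put $\alpha$ along the least noisy quadrature. Then $F_n\to\sigma_*^{-2}$ as $\|\alpha\|\to\infty$.

With pump-field scattering alone, any grating acts on the mode $(s_F,i_F)$ as a two-mode squeezer. For $n$ incident photons in the deamplified quadrature, the standard moments of squeezed coherent light [13] give

$$F_n=\frac{ne^{-4r}+\sinh^22r}{ne^{-2r}+2\sinh^2r}. \tag{28}$$

Photons in the amplified quadrature add to the numerator and denominator in the ratio $e^{2r}>1$, so they cannot improve a sub-Poissonian value.

For the $n=200$ photons used in Ref. [1], the minimum of Eq. (28) over $r$ is about 0.31. This explains the floor $F_n\approx0.3$ found there both with and without corrugation. The floor is set by the seed, and a pump grating only lowers the power needed to reach it.

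## VII. Conclusions

The lowest threshold, the strongest squeezing, and the sharp bound on the Fano factor have been determined for a parametric waveguide with arbitrary gratings of bounded strength. One π phase shift in each grating is globally optimal, and only the two positions have to be adjusted. With pump-field scattering alone, the required pump power falls as $e^{-\kappa L}$ for every fixed phase mismatch. A mismatch costs asymptotically nothing while $|\delta|\ll\kappa r$.

These results hold in the lossless coupled-mode model with a classical undepleted pump. Loss and saturation impose further limits in real devices [14] and will cut off the exponential gain. The bounds of Theorems 1 and 2 hold for any mismatch, but we attain them only with phase matching and independently shaped gratings. With an uncompensated mismatch, the optimum has been found for pump-field scattering only, and in general only within the constants of Eq. (23).
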